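\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Classification of transformation groups with a single
two-point invariant: the Helmholtz--Lie problem in an arbitrary
dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\let\p\partial
\let\om\omega
\newcommand{\K}{{\bf K}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\numberwithin{equation}{section}
\newtheorem{tv}{Lemma}
\newtheorem{theo}{Theorem}

\begin{document}
\maketitle

\begin{abstract}
We classify the finite-dimensional Lie algebras of vector fields in
$n\ge4$ real or complex variables for which two points have exactly one
invariant, and all invariants of several points are expressed through
it. This problem comes from Lie's analysis of the Helmholtz axioms of
geometry. It is shown that there are five types of such algebras. They
are the algebras of motions of a flat space, of a space of nonzero
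constant curvature, of a null cone, of a symplectic space ($n$ even) and
of its contact extension ($n$ odd). The realizations of the Lie algebra
are found first, starting from its one-dimensional stabilizers, and the
invariant is computed at the end. As an application, we describe all
nondegenerate smooth distance functions on an $n$-dimensional manifold
for which the mutual distances of $n+2$ points are dependent. Up to a
change of scale, the dependence is always the vanishing of a
Cayley--Menger determinant, a Gram determinant or a Pfaffian. The
exceptional geometries known in two and three dimensions have no higher
analogues.
\end{abstract}

\section{Introduction}

A geometry can be specified by its distance function or by its group of
motions. If one of the two is given, the other is found by solving linear
differential equations. The classification problem, in which neither is
given, is much harder. It goes back to Helmholtz \cite{helm}, who
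proposed to characterize space by the requirement that rigid bodies move
as freely as the distances between their points allow. Lie
\cite[Abtheilung V]{lie} reduced the main part of this requirement to the
following question.

\medskip\noindent
{\bf Problem.} {\it Find all finite-dimensional local transformation
groups of an $n$-dimensional space under which two points have exactly
one invariant, while every invariant of more than two points is a
function of the invariants of pairs.}
\medskip

Lie solved the problem for $n=3$ and found several groups besides the
Euclidean and non-Euclidean ones. Kowalewski \cite{kow} continued this
work in dimensions four and five. The solutions of the space problem that
are valid for every $n$, due to Lie himself and later to Tits \cite{tits}
and Freudenthal \cite{fre}, use further axioms of mobility or of a
topological nature. These axioms force the metric to be definite and
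exclude the other groups in advance.

The same question reappeared in Kulakov's theory of physical structures
\cite{kul}. There one looks for all functions $f(x,y)$ on an
$n$-dimensional manifold such that the values $f(x_i,x_j)$ for any $n+2$
points satisfy a relation, as Euclidean distances do. This property is
called phenomenological symmetry. Mikhailichenko proved that it is
equivalent to the existence of a group of motions of dimension $n(n+1)/2$
\cite{mih2} and classified the case $n=2$ \cite{mih1}. Lev \cite{lev}
classified the case $n=3$. In higher dimensions Kyrov and Mikhailichenko
\cite{km1,km2,kyr} developed the embedding method. It finds the solutions
under the assumption that $f$ is built from the distance of a known
geometry of dimension $n-1$ and one more coordinate of each point. To our
knowledge, no classification for general $n$ without such an assumption
has been obtained (see the survey \cite{mih3}).

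The low-dimensional solutions rest either on lists of Lie algebras of
vector fields in few variables or on a direct solution of functional
equations. Neither is available for large $n$. We study instead the
stabilizers of points, and then extend a subalgebra to the whole algebra,
as Zhdanov and Lahno \cite{zl} did for nonlinear heat equations.
They do not look for the unknown function and its symmetries
simultaneously. They first find a class of vector fields that contains
every possible symmetry and bring the smallest subalgebras to canonical
form. Then they let the commutation relations and the structure theory of
Lie algebras decide which extensions exist. The unknown function is
computed last. Our main step is a direct analysis of the
stabilizers of $n-1$ points, which are one-dimensional. It turns out that
$n(n+1)/2$ of them can be brought to canonical form at once and that they
span the whole algebra.

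In this way we solve the Problem for every $n\ge4$ (Theorem \ref{main}
and Table 1), and with it the problem of Kulakov and Mikhailichenko
(Theorem \ref{dist}). As in the works quoted above, the classification is
local and refers to points in general position.

The paper is organized as follows. Section 2 lists the classical facts we
use and the steps of the method. Section 3 contains general properties of
the algebras in question. In Section 4 we construct the canonical basis
and find the possible linear isotropy algebras. Section 5 completes the
classification, and Section 6 applies it to distance functions. In
Section 7 the result is compared with the earlier ones.

\section{Description of the method}

Throughout, $\K$ is ${\bf R}$ or ${\bf C}$. If a vector field $Q$
vanishes at a point $o$, then $Q'$ denotes its linear part at $o$, an
endomorphism of the tangent space. We rely on three classical facts.

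\begin{itemize}
\item[(F1)] Let $\g$ be a finite-dimensional Lie algebra of smooth vector
fields which is transitive at $o$, and let $\h$ be the subalgebra of
fields vanishing at $o$. Then $\g$ is analytic in suitable coordinates
near $o$, and it is determined there, up to a change of variables, by the
abstract pair $(\g,\h)$. A tensor at $o$ annihilated by all $Q'$,
$Q\in\h$, extends uniquely to a $\g$-invariant tensor field near $o$
\cite{olv}.

\item[(F2)] A nondegenerate metric in $m$ variables with $m(m+1)/2$
independent Killing fields has constant curvature, and there are no
further Killing fields. For $m\ge3$ a metric has at most $(m+1)(m+2)/2$
independent conformal Killing fields, and this number is attained only if
it is conformally flat \cite{eis,cs}.

\item[(F3)] Let $\g=\bigoplus_{j\ge-2}\g_j$ be a graded Lie algebra such
that $\g_{-2}\oplus\g_{-1}$ is a Heisenberg algebra with centre
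$\g_{-2}$, and no nonzero element of $\g_j$, $j\ge0$, commutes with
$\g_{-1}$. Then $\g$ is a graded subalgebra of the algebra $\mathfrak c$
of polynomial contact vector fields, with the same negative part. Here
$\mathfrak c_0=\mathfrak{csp}(\g_{-1})$, and
$\mathfrak c_j\cong\bigoplus_{i\ge0}S^{j+2-2i}\g_{-1}$ as a module over
$\mathfrak{sp}(\g_{-1})$ \cite{tan,yam}.
\end{itemize}

The classification consists of four steps.

\begin{enumerate}
\item[I.] We compute the dimensions of the stabilizers of several points
and bound the centralizer of the algebra.

\item[II.] We bring the one-dimensional stabilizers to canonical form.
The linear isotropy algebra is then expressed through covectors $m_{ij}$
attached to the edges of a complete graph.

\item[III.] We solve the equations imposed on the $m_{ij}$ by triples and
quadruples of vertices. Together with the commutation relations, this
leaves two types of isotropy algebras.

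\item[IV.] We find all admissible extensions of these isotropy algebras
to transitive algebras and write down their invariants.
\end{enumerate}

\section{General analysis of invariants of several points}

Let $U\subset\K^n$ be a connected open set and $\g$ a finite-dimensional
Lie algebra of analytic vector fields on $U$. It acts diagonally on every
power $U^s$. A property of $s$ points is {\it generic} if it holds
outside the zero set of a nonzero analytic function on $U^s$. A matrix
with analytic entries generically has constant rank, and its kernel is
generically spanned by vectors composed of its minors. All constructions
below are of this kind. Hence a rank condition or an identity that holds
on some open set holds generically.

Denote by $\g_{x_1\ldots x_k}$ the subalgebra of fields vanishing at
$x_1,\ldots,x_k$, and by $\g_{x_1\ldots x_k}(z)$ the space of their
values at $z$. Let $r_k$ be the generic dimension of the latter space.
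Fixing one more generic point lowers the dimension of the stabilizer by
$r_k$, and $r_k=0$ only if the stabilizer is zero. Therefore
\begin{equation}\label{sum}
\dim\g=r_0+r_1+r_2+\cdots ,
\end{equation}
and the generic orbits in $U^s$ have dimension $r_0+\cdots+r_{s-1}$.

We call $\g$ a {\it Helmholtz--Lie algebra} if it solves the Problem.
This means that the generic orbits in $U^2$ have codimension one, and for
every $s$ the generic orbits in $U^s$ are locally the common level sets
of the invariants of pairs. The first condition says that $r_0=n$ and
$r_1=n-1$. When it holds, $\g_x(z)$ is generically a hyperplane. We
denote by $\alpha(z,x)$ a covector at $z$ with this kernel. If $f(x,z)$
is any local invariant of a pair, then $d_zf$ is a multiple of
$\alpha(z,x)$.

\begin{tv}\label{equiv}
The following conditions are equivalent:
\begin{enumerate}
\item[(a)] $\g$ is a Helmholtz--Lie algebra;
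\item[(b)] $\dim\g=n(n+1)/2$, and $\g$ annihilates a function $f(x,z)$ on
an open subset of $U^2$ such that the covectors
$d_zf(x_1,z),\ldots,d_zf(x_n,z)$ are independent for some
$x_1,\ldots,x_n,z$.
\end{enumerate}
For $\K={\bf R}$ it suffices that $f$ be smooth. Under these conditions
$r_k=n-k$ for $k\le n$, and $\alpha(z,x_1),\ldots,\alpha(z,x_n)$ are
generically independent.
\end{tv}

\noindent{\it Proof.} Suppose that $r_0=n$ and $r_1=n-1$. At a generic
point of $U^s$ let $O_s$ be the tangent space to the orbit, and let
$P_s\supset O_s$ be the common kernel of the differentials of the
invariants of pairs. Forgetting the last point maps $O_s$ onto $O_{s-1}$
and $P_s$ into $P_{s-1}$. The kernels of these maps are
$\g_{x_1\ldots x_{s-1}}(x_s)$ and $\bigcap_{i<s}\g_{x_i}(x_s)$. By
induction, $O_s=P_s$ for all $s$ if and only if, generically,
\begin{equation}\label{rk}
r_k=n-\dim\langle\alpha(z,x_1),\ldots,\alpha(z,x_k)\rangle
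\quad\mbox{for all } k.
\end{equation}

Assume (a). Since $r_k=0$ for large $k$, the covectors $\alpha(z,x)$ span
the cotangent space at $z$. So $n$ generic ones are independent, and
(\ref{rk}) gives $r_k=n-k$. Now (b) follows from (\ref{sum}), with $f$ a
local first integral of $\g$ on $U^2$.

Assume (b). On an open set of tuples, $\g_{x_1\ldots x_k}(z)$ is
annihilated by $k$ independent covectors $d_zf(x_i,z)$. Hence
$r_k\le n-k$ for $k\le n$. By (\ref{sum}) all these inequalities are
equalities. Thus $r_0=n$, $r_1=n-1$, the covector $\alpha(z,x)$ is
proportional to $d_zf$ on that set, and (\ref{rk}) holds. $\rhd$
\medskip

From now on $\g$ is a Helmholtz--Lie algebra. Let $N_z$ be the space of
tangent vectors at $z$ that are killed by the linear parts of all fields
from $\g_z$.

\begin{tv}\label{centr}
For generic $z$ we have $\dim N_z\le1$.
\end{tv}

\noindent{\it Proof.} Take a generic pair $(x,z)$ and a local invariant
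$f$ near it with $df\ne0$. The spaces $N_x$ and $N_z$ have the same
dimension, and we may assume it is positive. By (F1) their elements
extend to local vector fields commuting with $\g$. Let $\zeta$ be such a
field near $z$, and fix a nonzero such field $\tilde\zeta$ near $x$.

The functions $\zeta f$ and $\tilde\zeta f$ are again invariants of the
pair. So $\zeta f=\varphi(f)$ and $\tilde\zeta f=\psi(f)$. Since the
covectors $\alpha$ span the cotangent spaces, $\psi\not\equiv0$ and the
linear map $\zeta\mapsto\varphi$ is injective. The fields $\zeta$ and
$\tilde\zeta$ act on different arguments and hence commute. This gives
$\varphi\dot\psi=\psi\dot\varphi$, so $\varphi$ is a constant multiple of
$\psi$. $\rhd$

\section{Preliminary classification: the isotropy algebras}

In this section and the next one, $n\ge4$. We fix generic points
$o,x_0,\ldots,x_n$ and write $T$ for the tangent space at $o$. Put
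$\h=\g_o$, $\h'=\{Q':Q\in\h\}$ and $N=N_o$. Indices run from $0$ to $n$,
and different letters in one formula denote different indices.

\subsection{Canonical form of the one-dimensional stabilizers}

For $z$ near $o$, any $n$ of the $n+1$ covectors $\alpha(z,x_i)$ are
independent. Therefore they can be rescaled to analytic 1-forms
$\alpha_i$ with
\[
\alpha_0+\alpha_1+\cdots+\alpha_n=0 .
\]
We use the numbers $v_i=\alpha_i(v)$ as coordinates of $v\in T$. Then
$T$ is the space of vectors in $\K^{n+1}$ with zero sum, and
$T^*=\K^{n+1}/\K(1,\ldots,1)$.

\begin{tv}\label{basis}
There are fields $Q_{ij}=-Q_{ji}\in\g$ such that those with $i<j$ form a
basis of $\g$ and, near $o$,
\begin{equation}\label{can}
\alpha_i(Q_{ij})=c_{ij},\quad \alpha_j(Q_{ij})=-c_{ij},\quad
\alpha_l(Q_{ij})=0 ,
\end{equation}
where $c_{ij}=c_{ji}$ are analytic functions with $c_{ij}(o)=1$.
\end{tv}

\noindent{\it Proof.} By Lemma \ref{equiv}, the stabilizer of $n-1$
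generic points is one-dimensional and that of $n$ generic points is zero.
Let $Q_{ij}$ span the stabilizer of the points $x_l$, $l\ne i,j$. It does
not vanish at $x_i$, $x_j$ or $o$. Its value at $z$ lies in
$\g_{x_l}(z)$, so $\alpha_l(Q_{ij})=0$. This gives (\ref{can}) after
multiplication of $Q_{ij}$ by a constant.

For fixed $i$, the vectors $Q_{ij}(x_i)$ form, up to nonzero factors, the
basis dual to the covectors $\alpha(x_i,x_j)$. The other fields $Q_{jk}$
vanish at $x_i$. Hence the $n(n+1)/2$ fields $Q_{ij}$, $i<j$, are
independent. $\rhd$
\medskip

For a skew-symmetric matrix $a$ put $Q_a=\sum_{i<j}a_{ij}Q_{ij}$. Then
$\alpha_i(Q_a)=\sum_ja_{ij}c_{ij}$. So $Q_a\in\h$ if and only if all row
sums of $a$ vanish. Such matrices are exactly the skew maps $T^*\to T$,
and we denote their space by $\Lambda^2T$. With
$m_{ij}=dc_{ij}(o)\in T^*$ we obtain
\begin{equation}\label{lin}
(Q_a'v)_i=\sum_j a_{ij}\,m_{ij}(v),\qquad a\in\Lambda^2T .
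\end{equation}

Introduce the linear forms
\[
u^k_{ij}=m_{ki}-m_{kj}.
\]
They satisfy
\begin{equation}\label{triv}
u^i_{jk}+u^j_{ki}+u^k_{ij}=0,\qquad u^k_{ij}+u^k_{jl}+u^k_{li}=0 .
\end{equation}
The space $\Lambda^2T$ is spanned by the triangles, that is, by the
matrices with $a_{ij}=a_{jk}=a_{ki}=1$ and no other edges. For a triangle
the vector $Q_a'v$ has coordinates $u^i_{jk}(v)$, $u^j_{ki}(v)$,
$u^k_{ij}(v)$ in the places $i,j,k$ and zeros elsewhere. Consequently $N$
is the common kernel of all $u^k_{ij}$. By Lemma \ref{centr},
\begin{equation}\label{span}
\dim\langle u^k_{ij}\rangle\ge n-1\ge3 .
\end{equation}

The form $u^k_{ij}$ is the logarithmic differential of $c_{ki}/c_{kj}$
at $o$, so it does not depend on our normalizations. Its coefficients are
quotients of analytic functions of $(o,x_0,\ldots,x_n)$, and a
permutation of the points $x_i$ permutes the indices. Consider the
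finitely many conditions that one of these forms vanishes or that two of
them are proportional. We take the points so that each of these
conditions holds only if it holds identically. Then we have the following
symmetry rule.

\medskip\noindent
(S) {\it If such a condition holds, it also holds after any permutation
of the indices.}
\medskip

In particular, (S) and (\ref{span}) show that no $u^k_{ij}$ is zero.

\subsection{Solution of the triangle equations}

\begin{tv}\label{slopes}
One of the following holds:
\begin{enumerate}
\item[(A)] $m_{ij}=\tau_i+\tau_j+m$ with $\tau_i,m\in T^*$;
\item[(B)] $m_{ij}=(\mu_i-\mu_j)/(\lambda_i-\lambda_j)$ with
$\mu_i\in T^*$ and pairwise distinct $\lambda_i\in\K$.
\end{enumerate}
\end{tv}

\noindent{\it Proof.} Since $r_1=n-1$, any $n$ fields from $\h$ are
dependent at every point. Evaluate their determinant at $o+tv$ and take
the coefficient of $t^n$. This shows that $\h'v\ne T$ for all $v\in T$.
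Hence there are rational functions $\lambda_0,\ldots,\lambda_n$ of $v$,
not all equal, such that $\sum_i\lambda_i\,(Q'v)_i=0$ for all $Q\in\h$.

Put $\lambda_{ij}=\lambda_i-\lambda_j$. For a triangle the last equation
reads
\begin{equation}\label{cocycle}
\lambda_{ij}m_{ij}+\lambda_{jk}m_{jk}+\lambda_{ki}m_{ki}=0 ,
\end{equation}
or, in view of (\ref{triv}),
\begin{equation}\label{tri}
\frac{\lambda_{ij}}{u^k_{ij}}=\frac{\lambda_{jk}}{u^i_{jk}}
=\frac{\lambda_{ki}}{u^j_{ki}} .
\end{equation}
If one $\lambda_{ij}$ were zero, all of them would be zero by
(\ref{tri}). So none is zero. By (S), the three denominators in
(\ref{tri}) are either proportional for every triangle or pairwise
independent for every triangle.
\medskip

\noindent{\it Case 1.} They are proportional. Then all ratios of the
$\lambda_{ij}$ are constant. After subtracting $\lambda_0$ and dividing
by $\lambda_{01}$ we may assume that the $\lambda_i$ are constants. Put
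$\mu_0=0$ and $\mu_i=\lambda_{i0}m_{i0}$. Equation (\ref{cocycle}) gives
$\lambda_{ij}m_{ij}=\mu_i-\mu_j$, which is (B).
\medskip

\noindent{\it Case 2.} They are pairwise independent. Multiply the ratios
$\lambda_{01}/\lambda_{02}$, $\lambda_{02}/\lambda_{03}$ and
$\lambda_{03}/\lambda_{01}$, expressed by (\ref{tri}). The result is
\[
u^2_{01}\,u^3_{02}\,u^1_{03}=u^1_{02}\,u^2_{03}\,u^3_{01}.
\]
The form $u^2_{01}$ is not proportional to $u^1_{02}$. By unique
factorization it is proportional to $u^2_{03}$ or to $u^3_{01}$.

Suppose it is proportional to $u^2_{03}$. By (S), all $u^k_{ij}$ with the
same $k$ are multiples of one form $u^k$. The first identity in
(\ref{triv}) gives $u^k\in\langle u^0,u^1\rangle$ for every $k$. This
contradicts (\ref{span}).

Thus $u^2_{01}$ is proportional to $u^3_{01}$. By (S), all $u^k_{ij}$
with the same $i,j$ are multiples of one form $p_{ij}$. By (\ref{tri}),
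the functions $\lambda_{ij}/p_{ij}$ are constant multiples of each other.
Dividing all $\lambda_i$ by one of these functions, we get
$\lambda_{ij}=\tau_i-\tau_j$ with linear forms $\tau_i$, and
\[
u^k_{ij}=\gamma_{ijk}(\tau_i-\tau_j).
\]
The nonzero constants $\gamma_{ijk}$ are symmetric in their indices by
(\ref{tri}). The forms $\tau_i-\tau_j$ and $\tau_j-\tau_l$ are
independent, so the second identity in (\ref{triv}) gives
$\gamma_{ijk}=\gamma_{jlk}$. Hence all $\gamma_{ijk}$ are equal, and we
rescale the $\tau_i$ to make them $1$. Then $m_{ij}-\tau_i-\tau_j$ does
not depend on $i,j$, which is (A). $\rhd$

\subsection{The commutation relations}

\begin{theo}\label{iso}
The map $Q\mapsto Q'$ is injective on $\h$, and $\h'$ is of one of the
following two types.
\begin{enumerate}
\item[(A)] There is a symmetric form $\beta$ on $T$ of rank $n$ or $n-1$
such that $\h'$ is spanned by the maps
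$v\mapsto\beta(v,e)\tilde e-\beta(v,\tilde e)e$ with $e,\tilde e\in T$.

\item[(B)] There are a hyperplane $H\subset T$ and a skew form $\om$ on
$T$ such that $\h'$ is spanned by the maps $v\mapsto\om(v,e)e$ with
$e\in H$. The map $e\mapsto\om(e,\cdot)$ is injective on $H$, and $N$ is
a line $\K\zeta$. If $n$ is odd, then $\om|_H$ is nondegenerate and
$T=H\oplus\K\zeta$. If $n$ is even, then $\om$ is nondegenerate and
$H=\zeta^\perp$.
\end{enumerate}
\end{theo}

\noindent{\it Proof.} We treat the two cases of Lemma \ref{slopes} in
turn.
\medskip

\noindent{\it Case A.} Define $b:T\to T^*$ by
$bv=(\tau_0(v),\ldots,\tau_n(v))$. Its kernel is $N$, so its rank is at
least $n-1$. Since the row sums of $a$ vanish, (\ref{lin}) becomes
$Q_a'=ab$. A skew map vanishing on a hyperplane is zero, so $Q_a'=0$
implies $a=0$.

Put $\beta(v,w)=\langle bv,w\rangle$. The space $\h'$ is closed under
commutators. Hence for $a,\tilde a\in\Lambda^2T$ we have
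$(ab\tilde a-\tilde aba)b=\hat ab$ with some $\hat a\in\Lambda^2T$. For
$\varphi$ in the image of $b$ this gives
$\langle\varphi,(ab\tilde a-\tilde aba)\varphi\rangle=0$, that is,
\[
\beta(a\varphi,\tilde a\varphi)=\beta(\tilde a\varphi,a\varphi).
\]
If $\varphi\ne0$, the vectors $a\varphi$ and $\tilde a\varphi$ run
independently through $\ker\varphi$. Thus the skew part $\sigma$ of
$\beta$ vanishes on $\ker\varphi$, so $\varphi\wedge\sigma=0$. A nonzero
2-form is divisible by at most two independent 1-forms, while $b$ has
rank at least three. Therefore $\sigma=0$, and we have type (A).
\medskip

\noindent{\it Case B.} Let $H\subset T$ be the kernel of the covector
$\lambda=(\lambda_0,\ldots,\lambda_n)$, so that $H^*=T^*/\K\lambda$. Let
$bv\in H^*$ be the class of $(\mu_0(v),\ldots,\mu_n(v))$. We have $bv=0$
exactly when all $m_{ij}(v)$ are equal, that is, when $v\in N$. By Lemma
\ref{centr}, $b:T\to H^*$ is onto and $N$ is a line $\K\zeta$.

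For $a\in\Lambda^2T$ define a symmetric matrix $q$ by
\[
q_{ij}=-\frac{a_{ij}}{\lambda_i-\lambda_j},\qquad
q_{ii}=-\sum_{j\ne i}q_{ij}.
\]
It kills $(1,\ldots,1)$ and $\lambda$, so it is a symmetric map
$H^*\to H$, an element of $S^2H$. The map $a\mapsto q$ is injective, and
it is onto $S^2H$ because both spaces have dimension $n(n-1)/2$. Formula
(\ref{lin}) becomes $Q_a'=qb$. Since $b$ is onto, $Q\mapsto Q'$ is
injective. The algebra $\h'$ is spanned by the maps
$R_ev=\langle bv,e\rangle e$, $e\in H$.

For $e,\tilde e\in H$ we have
\[
[R_e,R_{\tilde e}]\,v=\langle b\tilde e,e\rangle
\langle bv,\tilde e\rangle\,e-\langle be,\tilde e\rangle
\langle bv,e\rangle\,\tilde e .
\]
If $e$ and $\tilde e$ are independent, this map has the form $qb$ with
symmetric $q$ only when
$\langle b\tilde e,e\rangle=-\langle be,\tilde e\rangle$. So $b$ is skew
on $H$. As $H$ is a hyperplane, there is a unique skew form $\om$ on $T$
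with $\om(v,e)=\langle bv,e\rangle$ for $v\in T$, $e\in H$. The map
$e\mapsto\om(e,\cdot)$ is injective on $H$ because $b$ is onto.

The kernel of $\om|_H$ is $H\cap\K\zeta$, and its dimension has the
parity of $n-1$. For odd $n$ it is therefore zero. For even $n$ we get
$\zeta\in H$ and $\om(\zeta,\cdot)\ne0$. The kernel of $\om$ lies in
$\ker b=\K\zeta$, so in this case $\om$ is nondegenerate. Finally,
$b\zeta=0$ means that $H=\zeta^\perp$. $\rhd$

\section{Complete classification of Helmholtz--Lie algebras}

In Table 1, $B$ is a nondegenerate symmetric form for which the indicated
space is not empty, and $\Omega$ is a nondegenerate skew form. The
Heisenberg algebra in No.~5 generates the transformations
$(x,w)\mapsto(x+p,\ w-\Omega(x,p)+c)$.

\begin{center}
{\it Table 1.}\ {\bf Helmholtz--Lie algebras in $n\ge4$ variables}
\medskip

\small
\begin{tabular}{|c|l|l|l|}\hline
No. & Space & Algebra & Invariant of a pair \\ \hline
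1 & $\K^n$ & $\mathfrak{so}(B)\ltimes\K^n$ & $B(x-y,\,x-y)$ \\ \hline
2 & $\{B(x,x)=1\}\subset\K^{n+1}$ & $\mathfrak{so}(B)$ & $B(x,y)$
\\ \hline
3 & $\{B(x,x)=0\}\subset\K^{n+1}\setminus0$ & $\mathfrak{so}(B)$ &
$B(x,y)$ \\ \hline
4 & $\K^n\setminus0$, $n$ even & $\mathfrak{sp}(\Omega)$ & $\Omega(x,y)$
\\ \hline
5 & $\K^{n-1}\times\K$, $n$ odd &
$\mathfrak{sp}(\Omega)\ltimes\mathfrak{heis}$ &
$\Omega(x,y)+w_x-w_y$ \\ \hline
\end{tabular}
\end{center}

\begin{theo}\label{main}
Let $n\ge4$. Near a generic point, every Helmholtz--Lie algebra in $n$
real or complex variables is carried by an analytic change of variables
to one of the algebras of Table 1. Conversely, all algebras of Table 1
are Helmholtz--Lie algebras.
\end{theo}

\noindent{\it Proof.} Each algebra of Table 1 has dimension $n(n+1)/2$
and annihilates the listed function. The differentials of this function
in one argument span the cotangent space as the other argument runs
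through any open set. So the converse follows from Lemma \ref{equiv}.

For the direct statement we go through the cases of Theorem \ref{iso}.
Tensors at $o$ annihilated by $\h'$ are extended to invariant tensor
fields by (F1) and denoted by the same letters.

\subsection{Isotropy algebras of type (A)}

The algebra $\h'$ annihilates $\beta$, so $\beta$ is an invariant
symmetric tensor field.
\medskip

\noindent{\it Case 1.} The rank of $\beta$ is $n$. By (F2), $\beta$ has
constant curvature and $\g$ is its full algebra of Killing fields.
Multiplying $\beta$ by a nonzero constant, we make the curvature $0$ or
$1$. This gives No.~1 or No.~2.
\medskip

\noindent{\it Case 2.} The rank of $\beta$ is $n-1$. Its kernel is
spanned by an invariant vector field $\zeta$.

We claim that every $\h'$-invariant symmetric form $S$ on $T$ is a
multiple of $\beta$. Invariance under the maps
$v\mapsto\beta(v,e)\zeta$ gives $\beta(v,e)S(\zeta,v)=0$ for all $v,e$.
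Hence $S(\zeta,\cdot)=0$. On $T/\K\zeta$ the algebra $\h'$ induces the
whole orthogonal algebra of $\beta$, whose invariant symmetric forms are
the multiples of $\beta$. This proves the claim.

In particular, the Lie derivative $L_\zeta\beta$ equals $c\beta$ with a
constant $c$. Choose coordinates $(w,y)$, $y\in\K^{n-1}$, in which
$\zeta=\p_w$. Then $\beta=e^{cw}\beta_0$, where $\beta_0$ is a
nondegenerate metric in the variables $y$. Every $Q\in\g$ commutes with
$\p_w$ and preserves $\beta$. Thus
\begin{equation}\label{conf}
Q=\eta+\varphi(y)\p_w,\qquad L_\eta\beta_0=-c\varphi\beta_0 ,
\end{equation}
where $\eta$ is a vector field in the variables $y$.

If $c=0$, the squared geodesic distance of $\beta_0$ is an invariant of
pairs of nearby points that does not involve $w$. Then all covectors
$\alpha(z,x)$ annihilate $\p_w$, contrary to Lemma \ref{equiv}.

So $c\ne0$, and we rescale $\zeta$ to get $c=2$. By (\ref{conf}), the map
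$Q\mapsto\eta$ embeds $\g$ in the conformal algebra of $\beta_0$. Since
$n-1\ge3$ and $\dim\g=n(n+1)/2$, fact (F2) shows that $\beta_0$ is
conformally flat and that $\g$ consists of all fields (\ref{conf}). After
changing $y$ and adding a function of $y$ to $w$, we have
$\beta_0=B_0(dy,dy)$ with constant $B_0$. The map
\[
(w,y)\mapsto e^w\bigl(1,\ y,\ -\tfrac12B_0(y,y)\bigr)
\]
takes our domain to the null cone of the form $B=2X_0X_n+B_0$. The tensor
induced by $B$ is $\beta$, and $\p_w$ becomes the Euler field. So the
fields of $\mathfrak{so}(B)$ have the form (\ref{conf}), and
$\g=\mathfrak{so}(B)$ by dimension. This is No.~3.

\subsection{Isotropy algebras of type (B)}

The algebra $\h'$ annihilates $\om$, $\zeta$ and a covector $\kappa$ with
kernel $H$. They become invariant tensor fields. We first show that
$d\kappa$ is a nonzero constant multiple of $\om$.

Let $\Theta$ be an $\h'$-invariant 2-form on $T$. Invariance under
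$v\mapsto\om(v,e)e$ means that
$\om(e,\cdot)\wedge\Theta(e,\cdot)=0$. As $e\mapsto\om(e,\cdot)$ is
injective on $H$, there is one constant $c$ such that
$\Theta(e,\cdot)=c\,\om(e,\cdot)$ for all $e\in H$. Since $H$ is a
hyperplane, $\Theta=c\om$. In particular $d\kappa=c\om$.

If $c=0$, then $\kappa=du$ locally, and $Qu$ is constant for every
$Q\in\g$. Then $u(z)-u(x)$ is an invariant of pairs. So all $\alpha(z,x)$
are proportional to $\kappa$, contrary to Lemma \ref{equiv}.

We may therefore assume that $d\kappa=\om$. Because $\g$ preserves
$\kappa$,
\begin{equation}\label{br}
\kappa([Q,\tilde Q])=\om(Q,\tilde Q),\qquad Q,\tilde Q\in\g .
\end{equation}

\noindent{\it Case 1.} The number $n$ is odd. Here
$\h\cong\mathfrak{sp}(H)$ is simple. By complete reducibility,
$\g=\h\oplus H\oplus\K Z$ as an $\h$-module, with $[\h,Z]=0$ and
$Z(o)=\zeta$. By Schur's lemma, $[Z,e]=\varepsilon e$ for $e\in H$, with
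a constant $\varepsilon$. The module $\Lambda^2H$ contains neither $H$
nor $\h\cong S^2H$, and it contains the trivial module once. Hence
$[e,\tilde e]=\gamma\,\om(e,\tilde e)Z$, and $\gamma\ne0$ by (\ref{br}).
The Jacobi identity for $Z,e,\tilde e$ gives $\varepsilon=0$. Thus
$(\g,\h)\cong(\mathfrak{sp}\ltimes\mathfrak{heis},\ \mathfrak{sp})$. By
(F1) this is No.~5.
\medskip

\noindent{\it Case 2.} The number $n$ is even. Now $\h'$ is the whole
stabilizer of $\zeta$ in $\mathfrak{sp}(T)$. The invariant function
$\kappa(\zeta)$ is zero, so $L_\zeta\kappa=\om(\zeta,\cdot)$. This is a
nonzero constant multiple of $\kappa$. We rescale $\zeta$ so that
$L_\zeta\kappa=2\kappa$, and then $L_\zeta\om=2\om$. Choose $t\in T$ with
$\om(t,\zeta)\ne0$ and put $H_0=\{t,\zeta\}^\perp$. Then
\[
T=\K t\oplus H_0\oplus\K\zeta,\qquad H=H_0\oplus\K\zeta .
\]

Take $Z\in\g$ with $Z(o)=\zeta(o)$ and put $D=Z-\zeta$. This field
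vanishes at $o$, commutes with $\zeta$ and satisfies $L_D\om=-2\om$.
Therefore $D'+1$ belongs to $\mathfrak{sp}(T)$ and fixes $\zeta$. Adding
to $Z$ a suitable element of $\h$, we arrange that $D'$ equals $-2$,
$-1$, $0$ on $\K t$, $H_0$, $\K\zeta$, respectively.

Since $\zeta$ commutes with $\g$, we have
$\mathrm{ad}\,Z=\mathrm{ad}\,D$ on $\g$. The operator $-\mathrm{ad}\,Z$
preserves $\h$. It acts on $\g/\h=T$ as $D'$, and on $\h\cong\h'$ as the
commutator with $D'$. On the summands of
\[
\h\cong S^2H=S^2H_0\oplus H_0\cdot\zeta\oplus\K\zeta^2
\]
its eigenvalues are $0$, $1$, $2$. Its generalized eigenspaces thus give
a grading $\g=\g_{-2}\oplus\cdots\oplus\g_2$ with
\[
\g_0=\mathfrak{sp}(H_0)\oplus\K Z,\qquad
\g_{\pm1}\cong H_0,\qquad \g_{\pm2}\cong\K
\]
as $\mathfrak{sp}(H_0)$-modules. Moreover,
$\h=[\g_0,\g_0]\oplus\g_1\oplus\g_2$.

By (\ref{br}), $\g_{-2}\oplus\g_{-1}$ is a Heisenberg algebra. The
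algebra $\g_0$ acts on $\g_{-1}$ faithfully, as $\mathfrak{csp}(H_0)$. If
an element of $\g_1$ or $\g_2$ commutes with $\g_{-1}$, it also commutes
with $\g_{-2}$. Its linear part then kills $t$, $H_0$ and $\zeta$, so the
element is zero by Theorem \ref{iso}.

Hence (F3) applies, and $\g\subset\mathfrak c$ with
$\g_0=\mathfrak c_0$. The module $\mathfrak c_1\cong S^3H_0\oplus H_0$
has only one submodule isomorphic to $H_0$. The module
$\mathfrak c_2\cong S^4H_0\oplus S^2H_0\oplus\K$ has only one trivial
submodule. So $\g$ is uniquely determined as a graded algebra, and so is
$\h$. Realization No.~4 is a Helmholtz--Lie algebra of type (B) with even
$n$, so it has the same pair $(\g,\h)$. By (F1), $\g$ is equivalent to
No.~4. The theorem is proved. $\rhd$

\section{Distance functions obeying a relation}

Let $M$ be a smooth real manifold of dimension $n$, and let $f$ be a
smooth function on an open dense subset of $M\times M$. No symmetry of
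$f$ in its arguments is assumed. We call $f$ {\it nondegenerate} if, for
an open dense set of tuples $(x_1,\ldots,x_n,z)$, the $n$ covectors
$d_zf(x_i,z)$ are independent and so are the $n$ covectors $d_zf(z,x_i)$.
Put
\[
F_s(x_1,\ldots,x_s)=\bigl(f(x_i,x_j)\bigr)_{1\le i<j\le s}.
\]
We say that $f$ {\it obeys a relation} if the differential of $F_{n+2}$
is nowhere surjective.

\begin{theo}\label{dist}
Let $n\ge4$, and let $f$ be nondegenerate and obey a relation. Then an
open dense subset of $M$ is covered by charts with values in the spaces
of Table 1 which have the following property. In each chart, near every
pair of points from an open dense set, $f=\chi(f_0)$, where $f_0$ is the
invariant from the table and $\chi$ is a smooth function with
$\dot\chi\ne0$. Conversely, every $f_0$ is nondegenerate and obeys a
relation.
\end{theo}

\noindent{\it Proof.} The passage from a relation to a group is due to
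Mikhailichenko \cite{mih2}. We include an argument for completeness.

Call a tuple $(x_1,\ldots,x_s)$, $s\le n+1$, regular if $F_s$ is defined
at it and, for each $j$, the covectors $d_{x_j}f(x_i,x_j)$, $i<j$, are
independent. Regular tuples form an open dense set. At a regular tuple
$dF_s$ is block triangular and surjective. In particular the kernel of
$dF_n$ has dimension $n(n+1)/2$, and it projects onto the tangent space
at $x_1$.

Choose a regular tuple $(x_1,\ldots,x_n,z_0)$ with $z_0$ in a prescribed
open set. By Baire's theorem we may assume that, for each $i$, the
covectors $d_{x_i}f(x_i,z)$ span the cotangent space when $z$ runs
through any nonempty open set. Let $U_0$ be a neighbourhood of $z_0$ such
that $(x_1,\ldots,x_n,z)$ is regular for all $z\in U_0$. For
$v=(v_1,\ldots,v_n)\in\ker dF_n$ define a vector field $Q_v$ on $U_0$ by
\[
d_{x_i}f(x_i,z)\,v_i+d_zf(x_i,z)\,Q_v(z)=0,\qquad i=1,\ldots,n .
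\]
If $Q_v$ vanishes on a nonempty open set, then $v=0$ by the choice of the
$x_i$.

Let $z,\tilde z\in U_0$ be such that $f(z,\tilde z)$ is defined. At
$(x_1,\ldots,x_n,z,\tilde z)$ the differentials of all components of
$F_{n+2}$ other than $f(z,\tilde z)$ are independent. They vanish on
$(v,Q_v(z),Q_v(\tilde z))$. Since $f$ obeys a relation, the differential
of $f(z,\tilde z)$ is their linear combination. Hence $Q_v$ annihilates
$f$.

Let $\g$ be the Lie algebra of all smooth fields on $U_0$ that annihilate
$f$. Again by Baire's theorem, there are $y_1,\ldots,y_n\in U_0$ such
that $(y_1,\ldots,y_n,z)$ is regular for a dense set of $z\in U_0$.
Evaluation at the $y_i$ maps $\g$ into the kernel of $dF_n$. This map is
injective, since a field from $\g$ that vanishes at all $y_i$ vanishes at
all those $z$. Consequently $\g$ consists of the fields $Q_v$, has
dimension $n(n+1)/2$, and is transitive at $y_1$.

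By (F1), $\g$ is analytic in suitable coordinates near $y_1$, and it
satisfies condition (b) of Lemma \ref{equiv} there. Theorem \ref{main}
provides the required chart. In it, $f$ and $f_0$ are two invariants of a
pair, so they are functionally dependent near generic pairs. Since the
open set containing $z_0$ was arbitrary, such charts cover a dense set.

For the converse, $f_0$ is nondegenerate as noted in Section 5. The map
$F_{n+2}$ is constant on orbits, whose generic dimension is $n(n+1)/2$.
So its rank is at most $n(n+2)-n(n+1)/2=\binom{n+2}{2}-1$. $\rhd$
\medskip

The relations can be written explicitly. Let $G=(f_0(x_i,x_j))$ be the
matrix of order $n+2$, diagonal included, and let ${\bf 1}$ be the column
of ones. Then
\[
\begin{array}{ll}
\mbox{No. 1:}\quad
\det\begin{pmatrix}G&{\bf 1}\\ {\bf 1}^{T}&0\end{pmatrix}=0, &\qquad
\mbox{Nos. 2, 3:}\quad \det G=0,\\[5mm]
\mbox{No. 4:}\quad \mathrm{Pf}\,G=0, &\qquad
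\mbox{No. 5:}\quad
\mathrm{Pf}\begin{pmatrix}G&{\bf 1}\\ -{\bf 1}^{T}&0\end{pmatrix}=0 .
\end{array}
\]
Indeed, in Nos.~2--4 the matrix $G$ is the matrix of a bilinear form on
$n+2$ vectors in a space of dimension at most $n+1$. In Nos.~1 and 5,
subtracting multiples of the border removes the terms that depend on one
point only, after which the rank is at most $n+2$.

\section{Comparison to other classifications}

The attributions in this section are for orientation only. None of the
proofs above depends on them.

\subsection{Dimension three}

The assumption $n\ge4$ cannot be dropped, and the proof shows where the
additional groups of Lie \cite{lie} and Lev \cite{lev} come from. We give
two of them.

The function $(x-\tilde x)^a(y-\tilde y)^be^{w+\tilde w}$, $ab\ne0$, is
the invariant of the algebra $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$
spanned by
\[
\p_x,\quad x\p_x-\tfrac a2\p_w,\quad x^2\p_x-ax\p_w,\qquad
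\p_y,\quad y\p_y-\tfrac b2\p_w,\quad y^2\p_y-by\p_w .
\]
Here the form $\beta$ has rank two and is not symmetric unless $a=b$. For
$n\ge4$ this is excluded in Case A of the proof of Theorem \ref{iso}.

The function $(x-\tilde x)^2/(t-\tilde t)+w-\tilde w$ is the invariant of
the algebra spanned by
\[
\p_t,\quad \p_x,\quad \p_w,\quad 2t\p_t+x\p_x,\quad t\p_x-2x\p_w,\quad
t^2\p_t+tx\p_x-x^2\p_w ,
\]
which is isomorphic to the six-dimensional symmetry algebra of the heat
equation. The last field has zero linear part at the origin, so neither
case of Lemma \ref{slopes} can hold. This is the alternative in which the
forms $u^k_{ij}$ span only a plane. For $n\ge4$ it contradicts
(\ref{span}).

\subsection{Higher dimensions}

All the geometries of Table 1 were known, and what is new is the
completeness of the list for every $n\ge4$. The dimensions considered by
Kowalewski \cite{kow} are its first instances. The embedding method
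\cite{km1,km2,kyr} looks for $f$ in the form
$\chi(\theta(x,y),w_x,w_y)$, where $\theta$ is the invariant of a given
geometry of dimension $n-1$. It leads to geometries from Table 1; No.~3
is known there as the special extension of a pseudo-Euclidean space.
Theorem \ref{dist} shows that nothing else appears when this assumption
on $f$ is removed.

Over the reals, only Nos.~1 and 2 with a definite metric have a compact
linear isotropy group. Adding this requirement singles out the Euclidean,
spherical and hyperbolic spaces, as in the classical solutions of the
space problem.

Two ingredients of Section 4 have relatives in projective geometry.
Equations (\ref{cocycle}) say that the $m_{ij}$ are the slopes of the
lines joining $n+1$ points of a plane. The variety of such slopes was
studied by Martin \cite{mar}. Also, the annihilators of the algebras
$\g_x$ form a family of $n$-dimensional subspaces of $\g^*$ that meet
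pairwise in lines. For $n=3$ such families were classified by Morin
\cite{mor}, and his list suggested the case distinction in Lemma
\ref{slopes}.

\section{Concluding Remarks}

We have proved that in every dimension $n\ge4$ the Helmholtz--Lie problem
has four types of local solutions: Nos.~1--3 of Table 1, together with
No.~4 for even $n$ or No.~5 for odd $n$. The same list exhausts the
nondegenerate smooth distance functions that obey a relation. In
particular, the continuous families of geometries that exist for $n=2,3$
do not persist in higher dimensions.

We have not addressed the global forms of these geometries or their
behaviour at singular points. Two further questions seem accessible by
the same method. The first is to find the largest dimension below
$n(n+1)/2$ for the algebra of motions of a nondegenerate distance
function. The second is to classify the groups for which a pair of points
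has several invariants and larger sets of points have no new ones.

\begin{thebibliography}{99}

\bibitem{helm} H.~Helmholtz, \"Uber die Thatsachen, die der Geometrie zum
Grunde liegen, {\it Nachr. K\"onigl. Ges. Wiss. G\"ottingen} (1868),
193--221.

\bibitem{lie} S.~Lie and F.~Engel, {\it Theorie der
Transformationsgruppen}, vol.~III, Teubner, Leipzig, 1893.

\bibitem{kow} G.~Kowalewski, \"Uber eine Kategorie von
Transformationsgruppen einer vierdimensionalen Mannigfaltigkeit,
{\it Leipziger Berichte} {\bf 50} (1898).

\bibitem{tits} J.~Tits, Sur certaines classes d'espaces homog\`enes de
groupes de Lie, {\it Acad. Roy. Belg. Cl. Sci. M\'em.} {\bf 29} (1955).

\bibitem{fre} H.~Freudenthal, Neuere Fassungen des
Riemann--Helmholtz--Lieschen Raumproblems, {\it Math. Z.} {\bf 63}
(1956), 374--405.

\bibitem{kul} Yu.I.~Kulakov, The geometry of spaces of constant curvature
as a special case of the theory of physical structures, {\it Dokl. Akad.
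Nauk SSSR} {\bf 193} (1970).

\bibitem{mih2} G.G.~Mikhailichenko, On group and phenomenological
symmetries in geometry, {\it Dokl. Akad. Nauk SSSR} {\bf 269} (1983).

\bibitem{mih1} G.G.~Mikhailichenko, Two-dimensional geometries,
{\it Dokl. Akad. Nauk SSSR} {\bf 260} (1981).

\bibitem{lev} V.Kh.~Lev, Three-dimensional geometries in the theory of
physical structures, {\it Vychisl. Sistemy} {\bf 125} (1988).

\bibitem{km1} V.A.~Kyrov and G.G.~Mikhailichenko, An analytic method for
the embedding of the Euclidean and pseudo-Euclidean geometries,
{\it Trudy Inst. Mat. Mekh. UrO RAN} {\bf 23} (2017).

\bibitem{km2} V.A.~Kyrov and G.G.~Mikhailichenko, The analytic method of
embedding symplectic geometry, {\it Sib. Elektron. Mat. Izv.} {\bf 14}
(2017).

\bibitem{kyr} V.A.~Kyrov, The analytical method for embedding
multidimensional pseudo-Euclidean geometries, {\it Sib. Elektron. Mat.
Izv.} {\bf 15} (2018).

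\bibitem{mih3} G.G.~Mikhailichenko, {\it The Mathematical Basics and
Results of the Theory of Physical Structures}, 2016.

\bibitem{zl} R.Z.~Zhdanov and V.I.~Lahno, Group classification of heat
conductivity equations with a nonlinear source, {\it J. Phys. A}
{\bf 32} (1999), 7405--7418.

\bibitem{olv} P.J.~Olver, {\it Equivalence, Invariants, and Symmetry},
Cambridge University Press, 1995.

\bibitem{eis} L.P.~Eisenhart, {\it Riemannian Geometry}, Princeton
University Press, 1949.

\bibitem{cs} A.~\v Cap and J.~Slov\'ak, {\it Parabolic Geometries I},
American Mathematical Society, 2009.

\bibitem{tan} N.~Tanaka, On differential systems, graded Lie algebras and
pseudogroups, {\it J. Math. Kyoto Univ.} {\bf 10} (1970), 1--82.

\bibitem{yam} K.~Yamaguchi, Differential systems associated with simple
graded Lie algebras, {\it Adv. Stud. Pure Math.} {\bf 22} (1993),
413--494.

\bibitem{mar} J.L.~Martin, Geometry of graph varieties, {\it Trans. Amer.
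Math. Soc.} {\bf 355} (2003), 4151--4169.

\bibitem{mor} U.~Morin, Sui sistemi di piani a due a due incidenti,
{\it Atti Ist. Veneto} {\bf 89} (1930), 907--926.

\end{thebibliography}
\end{document}
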